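\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mf}[1]{\mathbf{#1}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\Cyl}{\mathsf C}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\loc}{loc}

\title[On $k$-wise interaction models: structure of the free boundary]{On the limiting configurations of $k$-wise interaction models: structure of the free boundary for any number of components}
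\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Partial segregation; $k$-wise interaction; free boundary regularity; singular set; unique continuation}
\subjclass[2020]{35R35; 35B60 (35B25; 58E20)}

\begin{document}

\begin{abstract}
We study the strong competition limits of variational systems with $k$-wise interactions. These minimize the Dirichlet energy among $d$-tuples of nonnegative functions of which at most $k-1$ are positive at each point. For all $2\le k\le d$ and in every dimension $N\ge2$, we prove that the free boundary is an analytic hypersurface outside a closed set of Hausdorff dimension at most $N-2$, and that this bound is sharp. Across the hypersurface, $p$ copies of the positive part of a harmonic function are replaced by $p$ copies of its negative part.

The dimension bound was known for $k=2$ and for $d=k$. In the remaining cases interfaces can have multiplicity, and a flat blow-up does not imply regularity. We control the flat singular points by means of a new strong unique continuation theorem.
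\end{abstract}

\maketitle

\section{Introduction and main results}

Fix integers $2\le k\le d$ and a domain $\Omega\subset\R^N$, $N\ge2$. The system
\begin{equation}\label{eq:system}
\Delta u_i=\beta u_i\sum_{\substack{J\subseteq[d]\setminus\{i\}\\|J|=k-1}}\gamma_{J,i}\prod_{j\in J}u_j^2,\qquad u_i\ge0,\qquad i\in[d]:=\{1,\dots,d\},
\end{equation}
with positive symmetric coefficients, describes $d$ densities competing in groups of $k$. Giaretto \cite{Gia} proved that its minimal energy solutions with fixed, partially segregated traces are H\"older continuous uniformly in $\beta$. He also proved that, as $\beta\to+\infty$, they subconverge to minimizers of the Dirichlet energy among maps with values in
\[
\Sigma:=\big\{a\in[0,\infty)^d:\ \text{at most $k-1$ entries of $a$ are positive}\big\}.
\]
We call $\mf u\in H^1_{\loc}(\Omega,\Sigma)$ a \emph{minimizer} if
\[
\int_{\Omega'}|\nabla\mf u|^2\le\int_{\Omega'}|\nabla\mf v|^2\qquad\text{whenever }\Omega'\Subset\Omega,\ \mf v\in H^1(\Omega',\Sigma),\ \mf v-\mf u\in H^1_0(\Omega',\R^d).
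\]
Minimizers are continuous, and each component is harmonic where it is positive. The pattern formed by the densities is therefore described by the \emph{free boundary}
\[
\Gamma:=\Omega\cap\bigcup_{i=1}^d\pa\{u_i>0\}.
\]
Its description for general $d$ and $k$ is among the further directions indicated in \cite{Gia}. Giaretto and Soave \cite{GS} have recently settled the case $d=k$ and obtained partial results for $(d,k)=(4,3)$, observing that a theory for all $d$ and $k$ seems very hard to achieve. The purpose of this paper is to prove the structure theorem for all $d$ and $k$.

\subsection*{Basic notation}
\begin{itemize}
\item We set $m:=k-1$ and $t^\pm:=\max\{\pm t,0\}$, and we write $x=(x',x_N)$. Balls of $\R^{N-1}$ are denoted by $B_r'$.
\item For $I\subseteq[d]$, $\mf 1_I\in\R^d$ is the indicator vector of $I$. We also write $Z:=\{\mf u=\mf 0\}$.
\item $\cH^s$ is the Hausdorff measure and $\cH^s_\infty$ is the Hausdorff content.
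\item The constants $c,C>0$ depend only on $N$ and $d$, and on parameters explicitly fixed in the statement being proved.
\end{itemize}

\subsection{Structure of the free boundary}

\begin{definition}
A point $x_0\in\Gamma$ is \emph{regular}, with \emph{multiplicity} $p\ge1$, if there are pairwise disjoint sets $A,I,J\subseteq[d]$ with $|I|=|J|=p$ and $|A|=k-1-p$, and a harmonic function $h$ with $h(x_0)=0$ and $\nabla h(x_0)\ne0$, such that near $x_0$
\[
u_i=h^+\ \ (i\in I),\qquad u_i=h^-\ \ (i\in J),\qquad u_i>0\ \ (i\in A),\qquad u_i=0\ \ \text{otherwise}.
\]
We denote by $\cR$ the set of regular points, and by $\cS:=\Gamma\setminus\cR$ the \emph{singular set}.
\end{definition}

Near a regular point, $\Gamma$ is the analytic hypersurface $\{h=0\}$. In particular $\cS$ is relatively closed in $\Omega$.

\begin{theorem}[Size of the singular set]\label{thm:main}
Let $N\ge2$ and $2\le k\le d$. For every minimizer, $\dim_{\cH}\cS\le N-2$.
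\end{theorem}

\begin{corollary}\label{cor:global}
Let $\mf u$ be a minimizer in a domain $\Omega$, with $\Gamma\ne\emptyset$. Then:
\begin{itemize}
\item[(i)] $\Delta u_i$ is the restriction of $|\nabla h|\,\cH^{N-1}$ to $\cR\cap\pa\{u_i>0\}$, with $h$ as in the definition above;
\item[(ii)] $\{u_i=0\}$ is the relative closure of its interior, for every $i$;
\item[(iii)] $\dim_{\cH}\Gamma=N-1$, and $\Omega\setminus\Gamma$ is the set where exactly $k-1$ components are positive.
\end{itemize}
\end{corollary}

The theorem cannot be improved, for any $d$ and $k$.

\begin{proposition}\label{prop:sharp}
For every $p$ with $1\le p\le\min\{k-1,d-k+1\}$ there is a minimizer in $B_1$ whose regular points have multiplicity $p$, and for which $\cS=B_1\cap\{x_1=x_2=0\}$.
\end{proposition}

\subsection{Unique continuation at flat points}
The difficult points are those at which $\mf u$ resembles an interface of multiplicity $p\ge2$. They need not be regular, as shown in \cite[Theorem 1.10]{GS}. We prove that they are regular if the resemblance is of infinite order. It suffices to consider $p=k-1$, since the positive components can be discarded locally.

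\begin{theorem}[Strong unique continuation]\label{thm:ucp}
Let $I,J\subset[d]$ be disjoint sets with $k-1$ elements, and let $\mathcal L:=\{t^+\mf 1_I+t^-\mf 1_J:t\in\R\}$. Let $\mf u$ be a minimizer near $0$ such that, for some $\mathsf p\in\R^N\setminus\{0\}$,
\[
\mf u(x)=(\mathsf p\cdot x)^+\mf 1_I+(\mathsf p\cdot x)^-\mf 1_J+o(|x|),\qquad\dist(\mf u(x),\mathcal L)=O(|x|^n)\quad\text{for every }n.
\]
Then $0$ is a regular point.
\end{theorem}

\subsection{Main novelties}
Dimension reduction controls the points without a one-dimensional blow-up. When $k=2$ or $d=k$, all the other points are regular. When $d>k\ge3$, several interfaces may collapse onto one hypersurface, exchange their labels and branch, and dimension reduction only bounds the set where this happens by $N-1$. This is the situation of Almgren's theorem on branch points of area minimizing currents \cite{Alm,DS2}, and we borrow its general scheme: we measure the deviation from a smooth center, linearize, and exclude vanishing of infinite order.

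Near such a point we regard $\mf u$ as a family of signed \emph{sheets}. In contrast with Almgren's $Q$-valued functions \cite{Alm,DS1}, the average of the sheets need not be harmonic. Moreover $\Sigma$ has no upper curvature bound. The proof rests on three new facts.
\begin{enumerate}
\item The top sheet is subharmonic and the bottom sheet is superharmonic. This gives a harmonic center in every ball (Section \ref{sec:sheets}).
\item The excess energy does not concentrate near the interface. Consequently the average-free part of the sheets satisfies the inner and outer variation identities up to a superquadratic error (Section \ref{sec:energy}).
\item The linearized problem is a transmission problem in which two families of harmonic functions have the same traces \emph{up to a permutation} (Section \ref{sec:linear}).
\end{enumerate}
Theorem \ref{thm:ucp} then follows from a Carleman estimate. Finally, we show that a singular set of dimension larger than $N-2$ would contain a point of infinite order.

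\subsection{Previous works on partial segregation phenomena}
For $k=2$ the target is a tree and the structure of the free boundary is classical \cite{GrS,CL,TT}. The case $d=k=3$ is due to Soave and Terracini \cite{ST1,ST2}, and the case $d=k$ to Giaretto and Soave \cite[Theorem 1.7]{GS}. In all these cases only the multiplicity $p=1$ occurs.

For $(d,k)=(4,3)$, \cite[Theorem 1.9]{GS} bounds by $N-1$ the dimension of the set $\mathcal T$ of points of $Z$ with a one-dimensional blow-up. It proves regularity up to codimension two for the subset $\mathcal T_A$ near which the components form two segregated pairs, and leaves $\mathcal T\setminus\mathcal T_A$ open. Theorem \ref{thm:main} gives $\dim_{\cH}(\mathcal T\setminus\mathcal T_A)\le N-2$.

We also use the following ideas from the literature. Lipschitz retractions are used for compactness in \cite{Alm,GS}, and the hole-filling iteration is Widman's \cite{Wid}. Our smooth center is a simple version of the stopping time construction of De Lellis and Spadaro \cite{DS2}, whose methods were brought to Bernoulli problems in \cite{FSV}. Halavati and Spolaor \cite{HS} derived Carleman estimates from inner and outer variations for $Q$-valued maps. For $p=2$ our linearized problem is a signed version of the thin segregation problem in \cite{DT}.

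\subsection{Further perspectives}
For $d>k\ge3$ we do not prove that $\cS$ is rectifiable, nor that it is locally finite when $N=2$; the latter is known for $d=k$ \cite{GS}. We also do not treat the reaction terms allowed in \cite{Gia}.

\subsection*{Structure of the paper}
Section \ref{sec:prelim} contains standard tools. Sections \ref{sec:sheets}--\ref{sec:linear} establish the three facts above. Theorem \ref{thm:ucp} is proved in Section \ref{sec:ucp}, and the remaining statements in Section \ref{sec:end}.

\section{Preliminaries and known results}\label{sec:prelim}

\subsection{Continuity}
The H\"older continuity of minimizers is known \cite{Gia,GS}. We include a direct proof of the estimate we need.

\begin{lemma}\label{lem:holder}
The components of a minimizer are subharmonic, and harmonic where positive. There is $\alpha\in(0,1)$ such that minimizers in $B_2$ satisfy $\|\mf u\|_{C^{0,\alpha}(B_{1/2})}\le C\|\mf u\|_{L^2(B_2)}$.
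\end{lemma}

\begin{proof}
Subharmonicity follows by replacing $u_i$ with $(u_i-t\varphi)^+$, for $\varphi\ge0$ and $t\to0^+$. Hence we may assume $|\mf u|\le1$ in $B_{3/2}$. Consider balls $B_r$, $r\le1$, with a common center in $B_{1/2}$.

Some $d-m$ components vanish on a fixed fraction of $B_{r/4}$. By the mean value inequality they satisfy $\sup_{B_{r/4}}u_i\le\theta\sup_{B_r}u_i$, with $\theta=\theta(N,d)<1$. Every set of $m+1$ indices contains one of them. Iterating, all but $m$ components are bounded by $Cr^\alpha$ in $B_r$, for some $\alpha\in(0,1)$.

Multiply these small components by a cut-off function equal to $0$ in $B_{r/2}$ and to $1$ outside $B_{3r/4}$. Replace the other $m$ components by their harmonic extensions in $B_{r/2}$. By minimality and Caccioppoli's inequality, $\int_{B_{r/2}}|\nabla(\mf u-\mf w)|^2\le Cr^{N-2+2\alpha}$ for a harmonic map $\mf w$. Campanato's iteration gives the estimate. Since $\{u_i>0\}$ is open, $u_i$ can be freely perturbed there, so it is harmonic there.
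\end{proof}

\subsection{Minimizers with a conical constraint}
Let $\cK\subset\R^n$ be a finite union of convex polyhedral cones. There is a Lipschitz retraction $\pi:\R^n\to\cK$. Indeed, the polyhedron $\cK\cap\pa[-1,1]^n$ is a piecewise linear retract of a neighborhood \cite[Chapter 3]{RS}. Multiply this retraction by a cut-off function, restrict it to $\pa[-1,1]^n$, and extend it $1$-homogeneously. For $\chi\in[0,1]$ set
\[
G(a,b,\chi):=\pi\big(\chi\pi(a)+(1-\chi)\pi(b)\big)+\chi(a-\pi(a))+(1-\chi)(b-\pi(b)).
\]
Then $G(a,b,1)=a$, $G(a,b,0)=b$, and $G(a,b,\chi)\in\cK$ if $a,b\in\cK$. For maps $\eta,\xi$ and a cut-off function $\chi$,
\begin{equation}\label{eq:G}
|\nabla G(\eta,\xi,\chi)|\le C\big(|\nabla\eta|+|\nabla\xi|+|\nabla\chi||\eta-\xi|\big).
\end{equation}

Let $L$ be either $\R^N$ or $\{x_N=0\}$. A \emph{$(\cK,L)$-minimizer} is a map $\xi\in H^1_{\loc}$ whose trace on $L$ takes values in $\cK$, and which minimizes the Dirichlet energy among such maps under compactly supported changes. Our minimizers are the $(\Sigma,\R^N)$-minimizers.

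\begin{lemma}\label{lem:compact}
A sequence of $(\cK,L)$-minimizers $\xi_n$ bounded in $H^1(B_1)$ has a subsequence converging in $H^1_{\loc}(B_1)$ to a $(\cK,L)$-minimizer.
\end{lemma}

\begin{proof}
Let $\xi_n\rightharpoonup\xi$, and let $\eta$ be a competitor for $\xi$. Given $\eps>0$, the pigeonhole principle gives a cut-off function $\chi$, equal to $1$ on a prescribed compact set containing $\{\eta\ne\xi\}$, such that $\int_{\{0<\chi<1\}}(|\nabla\xi_n|^2+|\nabla\xi|^2)\le\eps$ along a subsequence. Comparing $\xi_n$ with $G(\eta,\xi_n,\chi)$ and using \eqref{eq:G}, we get
\[
\limsup_n\int_{\{\chi>0\}}|\nabla\xi_n|^2\le\int_{\{\chi>0\}}|\nabla\eta|^2+C\eps.
\]
Lower semicontinuity shows that $\xi$ is a minimizer. The choice $\eta=\xi$ gives strong convergence.
\end{proof}

For a map $\xi\in H^1_{\loc}$ and compactly supported Lipschitz $\varphi$ and $X$, define the outer and inner variations
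\[
\cO_\xi(\varphi):=\int|\nabla\xi|^2\varphi+\tfrac12\nabla|\xi|^2\cdot\nabla\varphi,\qquad
\cI_\xi(X):=\int|\nabla\xi|^2\dive X-2\sum_{a,b}(\pa_a\xi\cdot\pa_b\xi)\,\pa_aX^b.
\]
A $(\cK,L)$-minimizer satisfies $\cO_\xi=0$, and $\cI_\xi(X)=0$ when $X$ is tangent to $L$. These identities have the following classical consequences (see e.g.\ \cite[Chapter 3]{DS1}). Let $x_0\in L$ be a point near which $\xi\not\equiv0$. Then Almgren's frequency
\[
r\int_{B_r(x_0)}|\nabla\xi|^2\Big/\int_{\pa B_r(x_0)}|\xi|^2
\]
is nondecreasing in $r$, and it is constant only if $\xi$ is homogeneous about $x_0$. Its limit $\gamma(x_0)$ as $r\to0$ is positive if $|\xi(x)|\le C|x-x_0|^\alpha$ for some $\alpha>0$. By Lemma \ref{lem:compact}, the rescalings $\xi(x_0+r\,\cdot)$, normalized in $L^2(\pa B_1)$, subconverge in $H^1_{\loc}(\R^N)$ to \emph{blow-ups}. These are nonzero $(\cK,L)$-minimizers, homogeneous of degree $\gamma(x_0)$.

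\subsection{Dimension reduction}
We use two facts from measure theory. If $F$ is bounded, then $\limsup_{r\to0}r^{-s}\cH^s_\infty(F\cap B_r(x))\ge c(s)>0$ for $\cH^s$-a.e.\ $x\in F$ \cite[2.10.19]{Fed}. If $F$ is compact, it carries a \emph{Frostman measure} $\nu$, with $\nu(B_r(x))\le r^s$ for all balls and $\nu(F)\ge c\,\cH^s_\infty(F)$ \cite[Theorem 8.8]{Mat}.

\begin{lemma}\label{lem:federer}
Let $\xi$ be a $(\cK,L)$-minimizer. Let $F\subset L$ be a set of points with $\gamma>0$, and suppose $\cH^s(F)>0$ for some $s>N-2$. Then there are $x_0\in F$ and $r_n\to0$ such that $\cH^s_\infty(F\cap B_{r_n}(x_0))\ge c\,r_n^s$, and the rescalings at scale $r_n$ converge to a blow-up invariant under the translations of a hyperplane contained in $L$.
\end{lemma}

\begin{proof}
For an open interval $T$ with rational endpoints, let $F_T:=\{x\in F:\gamma(x)\in T\}$. Choose $x_0\in F$ at which the density bound holds for every $F_T$ containing $x_0$. We obtain intervals $T_n$ shrinking to $\gamma(x_0)$ and radii $r_n\to0$ with $\cH^s_\infty(F_{T_n}\cap B_{r_n}(x_0))\ge cr_n^s$.

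Along a subsequence, the rescaled maps converge to a blow-up $\xi_0$. The closures of the rescaled sets converge to a compact set $F_0\subset L$ with $\cH^s_\infty(F_0)>0$. By monotonicity and strong convergence, the frequency of $\xi_0$ at each $y\in F_0$ is at least $\gamma(x_0)$, which is also its frequency at infinity. So $\xi_0$ is homogeneous about both $0$ and $y$, hence invariant in the direction $y$. Finally, $F_0$ spans a space of dimension at least $N-1$.
\end{proof}

\begin{lemma}\label{lem:1d}
A nonzero minimizer in $\R^N$ which depends only on $x_N$ and is homogeneous of positive degree equals $c(x_N^+\mf 1_I+x_N^-\mf 1_J)$, with $c>0$, $I\cap J=\emptyset$ and $|I|=|J|=m$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:holder}, $u_i=a_ix_N^++b_ix_N^-$. Let $I:=\{i:a_i>0\}$ and $J:=\{i:b_i>0\}$. Suppose that $j\in J$, and that either $j\in I$ or $|I|<m$. Then we may replace $u_j$ by its harmonic extension in $B_1$, which lowers the energy. By symmetry, $I\cap J=\emptyset$ and $|I|=|J|=m$. For $i\in I$ and $j\in J$ we may replace $(u_i,u_j)$ by $(z^+,z^-)$, for any $z$ with the same trace as $u_i-u_j$. Hence $u_i-u_j$ is harmonic, that is, $a_i=b_j$.
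\end{proof}

\section{Sheets and harmonic centers}\label{sec:sheets}

In Sections \ref{sec:sheets}--\ref{sec:ucp} we fix disjoint sets $I,J\subset[d]$ with $|I|=|J|=m$. We associate with $a\in\Sigma$ two lists of $m$ numbers. To form $g_1\ge\dots\ge g_m$, take the positive entries of $a$, change the sign of those with index in $J$, and complete the list with zeros. To form $g_{m+1}\ge\dots\ge g_{2m}$, change instead the sign of those with index outside $I$. If $a_{S,l}$ is the $l$-th largest entry with index in $S$, then
\[
g_l=a_{J^c,l}-a_{J,m+1-l},\qquad g_{m+l}=a_{I,l}-a_{I^c,m+1-l},\qquad l=1,\dots,m.
\]
Thus the \emph{sheets} $g_l$ are Lipschitz functions of $a$, and all of them lie between
\[
Q:=g_{2m}=\min_{i\in I}a_i-\max_{i\notin I}a_i\qquad\text{and}\qquad P:=g_1=\max_{i\notin J}a_i-\min_{i\in J}a_i.
\]
With $\mf g:=(g_1,\dots,g_{2m})$ and $\mf 1:=(1,\dots,1)\in\R^{2m}$, we set
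\[
U:=\frac1{2m}\sum_lg_l=\frac1m\Big(\sum_{i\in I}a_i-\sum_{j\in J}a_j\Big),\qquad\mf f:=\mf g-U\mf 1,\qquad W:=P-Q.
\]
If $Q>0$, the positive entries of $a$ are those in $I$, and the sheets are these entries, each counted twice. If $P<0$, the same holds for $J$, with the signs changed. Moreover
\begin{equation}\label{eq:entries}
Q^+\le a_i\le P^+\ (i\in I),\qquad P^-\le a_i\le Q^-\ (i\in J),\qquad a_i\le\min\{P^+,Q^-\}\ \text{otherwise}.
\end{equation}
Consequently $W$, $|\mf f|$ and $\dist(a,\mathcal L)$ are comparable.

We use the same letters for the compositions of these functions with a map $\mf u\in H^1(\Omega,\Sigma)$. Then $|\mf g|^2=2|\mf u|^2$ and $\pa_a\mf g\cdot\pa_b\mf g=2\,\pa_a\mf u\cdot\pa_b\mf u$ a.e. For a harmonic function $h$, define the \emph{excess density}
\begin{equation}\label{eq:excess}
e_h(\mf u):=|\nabla(\mf g-h\mf 1)|^2=2|\nabla\mf u|^2-4m\nabla U\cdot\nabla h+2m|\nabla h|^2.
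\end{equation}
The integral of the middle term depends only on the trace of $\mf u$. Hence \emph{minimizers also minimize $\int e_h$}. Note that $e_h(\mf u)\ge|\nabla\mf f|^2$. Also, a.e.\ in $\{u_i>0\}$,
\begin{equation}\label{eq:pointwise}
e_h(\mf u)\ge|\nabla(u_i-h)|^2\ (i\in I),\qquad e_h(\mf u)\ge|\nabla(u_i+h)|^2\ (i\in J),\qquad e_h(\mf u)\ge|\nabla u_i|^2\ \text{otherwise}.
\end{equation}

\begin{lemma}\label{lem:center}
Let $\mf u$ be a minimizer. Then $P$, $-Q$ and $W$ are subharmonic. Moreover:
\begin{itemize}
\item[(i)] in each ball $B_r\Subset\Omega$ there is a harmonic function $h$, which we call a \emph{harmonic center}, with $|g_l-h|\le\sup_{B_r}W$ for all $l$;
\item[(ii)] if $h$ is harmonic and $|g_l-h|\le\omega$ in $B_r$ for all $l$, then $\int_{B_{7r/8}}e_h(\mf u)\le C\omega^2r^{N-2}$.
\end{itemize}
In particular, if $B_{2r}\Subset\Omega$,
\begin{equation}\label{eq:cacc}
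r^{2-N}\int_{B_{r/2}}|\nabla\mf f|^2\le C\sup_{B_r}W^2\le Cr^{-N}\int_{B_{2r}}|\mf f|^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $B\Subset\Omega$ be a ball, and let $z\in H^1(B)$ satisfy $(P-z)^+\in H^1_0(B)$. Define
\[
v_i:=\min\{u_i,z^+\}\quad(i\notin J),\qquad v_j:=\max\{u_j,z^-\}\quad(j\in J).
\]
Where $z\ge0$ no new component is positive, and where $z<0$ the positive components are exactly those in $J$. So $\mf v$ takes values in $\Sigma$. It has the same trace as $\mf u$, because $|v_i-u_i|\le(P-z)^+$. Its first $m$ sheets are $\min\{g_l,z\}$. Let $h\in H^1(B)$ be harmonic. Since $\int\nabla h\cdot\nabla(g_l-z)^+=0$, minimality gives
\begin{equation}\label{eq:trunc}
\sum_{l\le m}\int_{\{g_l>z\}}|\nabla(g_l-h)|^2\le\sum_{l\le m}\int_{\{g_l>z\}}|\nabla(z-h)|^2.
\end{equation}
Take $z=h$ equal to the harmonic extension of $P|_{\pa B}$. Then $P\le h$, so $P$ is subharmonic. Exchanging $I$ and $J$ shows that $-Q$ is subharmonic. For the same $h$ we have $Q\ge h-\sup_BW$ on $\pa B$, hence in $B$. This proves (i).

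For (ii), take $z=h+\omega(1-2\zeta)$ in \eqref{eq:trunc}, where $\zeta$ is a cut-off function equal to $1$ in $B_{7r/8}$. There $z\le g_l$, and $\nabla(g_l-h)=0$ a.e.\ on $\{g_l=z\}$. This bounds the contribution of the first $m$ sheets. The others are treated symmetrically.
\end{proof}

\section{Energy estimates near a flat interface}\label{sec:energy}

In this section we assume that
\begin{equation}\label{eq:F}\tag{F}
\text{$\mf u$ is a minimizer and $h$ is harmonic in $B_8$,}\qquad|\nabla h-e_N|\le\tfrac1{10},\qquad|g_l-h|\le\omega\quad\text{for all }l,
\end{equation}
where $0<\omega\le\omega_0$ and $\omega_0=\omega_0(N,d)$ is small. We write $e:=e_h$ and $\cE(\mf v;D):=\int_De(\mf v)\,dx$. By Lemma \ref{lem:center}, $\cE(\mf u;B_7)\le C\omega^2$. The positive components are those in $I$ in $\{h>\omega\}$, and those in $J$ in $\{h<-\omega\}$.

\subsection{Straightening the interface}
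Suppose that $|h(0)|\le3$. We use the coordinates $y=(x',h(x))$, which change lengths and volumes by bounded factors. Let $\Cyl(R,t):=\{|y'|<R,\ |y_N|<t\}$. The image of $B_7$ contains $\Cyl(3,1/2)$, and we put $E(R,t):=\cE(\mf u;\Cyl(R,t))$. Consider the finite union of linear spaces
\[
\cC:=\{(\phi,\psi)\in\R^I\times\R^J:\ \text{the entries of $\psi$ are a permutation of those of $\phi$}\},
\]
and let $\pi$ be a Lipschitz retraction onto $\cC$. For $y_N>\omega$ define
\[
\xi_{\mf u}(y):=\Big(\big(u_i(y',y_N)-y_N\big)_{i\in I},\ \big(y_N-u_j(y',-y_N)\big)_{j\in J}\Big).
\]
Its entries are bounded by $\omega$. Conversely, let $\xi=(\phi,\psi)$ be an $H^1$ map on a half cylinder. Suppose that, for some $t_0>0$, its entries are bounded by $t_0$ and $\xi\in\cC$ in $\{y_N\le t_0\}$. Define $\mf u^\xi$ by
\[
u_i^\xi:=\big(y_N+\phi_i(y',|y_N|)\big)^+\ (i\in I),\qquad u_j^\xi:=\big(y_N+\psi_j(y',|y_N|)\big)^-\ (j\in J),\qquad u_i^\xi:=0\ \text{otherwise}.
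\]
Then $\mf u^\xi$ takes values in $\Sigma$. Its sheets are the $y_N+\phi_i$ for $y_N>0$ and the $y_N+\psi_j$ for $y_N<0$, each counted twice. So its excess is comparable to $\int|\nabla\xi|^2dy$, and the ratio tends to $2$ as $\nabla h\to e_N$ uniformly.

\begin{lemma}\label{lem:step}
Let $\Lambda\ge2$, $\omega^{7/8}\le s\le\omega^{3/4}$ and $2\le R<R':=R+\omega^{1/8}\le3$. If $\omega$ is small in terms of $\Lambda$, there are $t\in(\Lambda s,2\Lambda s)$, a map $\xi\in H^1(B'_{R'}\times(0,1/2))$, a cylinder $D$ with $\Cyl(R,t)\subset D\subset\Cyl(R',t)$, and a $\Sigma$-valued $H^1$ map $\tilde{\mf u}$ such that:
\begin{itemize}
\item[(a)] $|\xi|\le C\omega$, $\int|\nabla\xi|^2\le C\omega^2$, $\xi\in\cC$ for $y_N\le t/2$, and $\xi=\xi_{\mf u}$ for $y_N\ge t$;
\item[(b)] $\tilde{\mf u}=\mf u^\xi$ in $\Cyl(R,t)$, and $\tilde{\mf u}=\mf u$ outside $D$;
\item[(c)] with $C_1\ge1$ independent of $\Lambda$,
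\[
\cE(\tilde{\mf u};D)\le C_1\big(E(R',2\Lambda s)-E(R',s)\big)+\frac{C_1}\Lambda E(R',s)+C_\Lambda\,\omega^{17/8}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1) The map $\xi$.} Write $\xi^t=(\phi^t,\psi^t):=\xi_{\mf u}(\cdot,t)$. By Fubini's theorem we can choose $t\in(\Lambda s,2\Lambda s)$ with
\[
t\int_{B'_{R'}}|\nabla'\xi^t|^2\le C\big(E(R',2\Lambda s)-E(R',s)\big).
\]
Set $\Phi(y'):=\int_{-t}^t\sqrt{e(\mf u)}\,dy_N$. Applying the Cauchy--Schwarz inequality separately on $\{|y_N|<s\}$ and on $\{s<|y_N|<t\}$, we get
\[
\frac1t\int_{B'_{R'}}\Phi^2\le\frac C\Lambda E(R',s)+C\big(E(R',2\Lambda s)-E(R',s)\big).
\]
Along almost every vertical segment, each $g_l-y_N$ varies by at most $C\Phi$. Hence $\dist(\xi^t,\cC)\le C\Phi$, and so $|\pi(\xi^t)-\xi^t|\le C\Phi$. Define $\xi:=\pi(\xi^t)$ for $y_N\le t/2$ and $\xi:=\xi_{\mf u}$ for $y_N\ge t$, and interpolate linearly in between. Then
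\begin{equation}\label{eq:slab}
\cE(\mf u^\xi;\Cyl(R',t))\le C\int_{B'_{R'}}\Big(t|\nabla'\xi^t|^2+\frac{\Phi^2}t\Big)\le C_1\big(E(R',2\Lambda s)-E(R',s)\big)+\frac{C_1}\Lambda E(R',s),
\end{equation}
and (a) holds.

\emph{Step 2) We have $|\mf u-\mf u^\xi|\le C\Phi$ in $\Cyl(R',t)$.} Fix $i\in I$. On a vertical segment consider $z:=u_i-(y_N+\phi_i^t)^+$, which vanishes at $y_N=t$. We use \eqref{eq:pointwise}, writing $e=e(\mf u)$. Where $z>0$ we have $u_i>0$, so $z'\ge u_i'-1\ge-C\sqrt e$. Where $z<0$ we have $z'=u_i'-1\le C\sqrt e$, whether $u_i$ is positive or not. Thus $(z^\pm)'\ge-C\sqrt e$, and integrating up to $t$ gives $|z|\le C\Phi$. For indices in $J$ we argue in the same way from $y_N=-t$. The other components vanish at $y_N=t$, and are bounded by $C\Phi$ by \eqref{eq:pointwise}. Since $|\xi-\xi^t|\le C\Phi$ for $y_N\le t$, the claim follows.

\emph{Step 3) Lateral gluing.} We have $\int\Phi^2\le Ct\omega^2$ and $t\le2\Lambda\omega^{3/4}$. Therefore
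\[
\int_{\Cyl(R',t)}e(\mf u)+e(\mf u^\xi)+\omega^{-5/2}|\mf u-\mf u^\xi|^2\le C\omega^2+C\omega^{-1/2}t^2\le C_\Lambda\omega.
\]
Divide $\Cyl(R',t)\setminus\Cyl(R,t)$ into $\lfloor\omega^{-9/8}\rfloor$ coaxial layers of equal width, which is comparable to $\omega^{5/4}$. On one of them the integral above is at most $C_\Lambda\omega^{17/8}$. Let $\chi(y')$ decrease from $1$ to $0$ across this layer, with $|\nabla\chi|\le C\omega^{-5/4}$, and let $D:=\Cyl(R',t)\cap\{\chi>0\}$. With $\Pi$ a Lipschitz retraction onto $\Sigma$, set
\[
\tilde{\mf u}:=\Pi\big(\chi\mf u^\xi+(1-\chi)\mf u\big)\ \text{ in }D,\qquad\tilde{\mf u}:=\mf u\ \text{ elsewhere}.
\]
This is an $H^1$ map, because $\mf u^\xi=\mf u$ on $\{y_N=\pm t\}$.

Let $S:=\{|y_N|\le C\omega\}$, with $C$ large. Outside $S$, the maps $\mf u$ and $\mf u^\xi$ have the same positive components. There $\Pi$ has no effect, and the deviations from $h$ are interpolated linearly. Inside $S$ we use $e(\mf v)\le C(1+|\nabla\mf v|^2)$ and $|\nabla\mf v|^2\le C(1+e(\mf v))$. Hence, in the layer,
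\[
e(\tilde{\mf u})\le C\big(e(\mf u)+e(\mf u^\xi)+\omega^{-5/2}|\mf u-\mf u^\xi|^2+1_S\big).
\]
The layer meets $S$ in a set of volume at most $C\omega^{9/4}$. Together with \eqref{eq:slab}, this proves (c).
\end{proof}

\begin{proposition}\label{prop:nonconc}
There is $\delta\in(0,1/16]$, depending only on $N$ and $d$, such that under \eqref{eq:F}:
\begin{itemize}
\item[(i)] $\cE(\mf u;B_2\cap\{|h|<\omega^{7/8}\})\le C\omega^{2+2\delta}$;
\item[(ii)] if $|h(0)|\le3$, there are $t\in[\omega^{7/8},C\omega^{7/8}]$ and $\xi\in H^1(B_2'\times(0,1/2))$ satisfying (a) of Lemma \ref{lem:step}, such that
\[
\cE(\mf u^\xi;\Cyl(2,1/2))\le\cE(\mf v;\Cyl(2,1/2))+C\omega^{2+2\delta}
\]
for every $\Sigma$-valued $\mf v$ equal to $\mf u^\xi$ near the boundary of the cylinder.
\end{itemize}
\end{proposition}

\begin{proof}
If $|h(0)|>3$, the set in (i) is empty. Otherwise fix $\Lambda:=2C_1$. By minimality, $E(R,s)\le\cE(\mf u;D)\le\cE(\tilde{\mf u};D)$. Since $E(R',s)\ge E(R,s)$, (c) gives
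\[
E(R,s)\le\frac{C_1}{C_1+1/2}\,E(R+\omega^{1/8},2\Lambda s)+C\omega^{17/8}.
\]
We iterate this inequality, starting from $R=5/2$ and $s=2\Lambda\omega^{7/8}$, as long as $s\le\omega^{3/4}$. The number of steps is comparable to $\log(1/\omega)$, so the radii stay below $3$. We obtain $E(5/2,2\Lambda\omega^{7/8})\le C\omega^{2+2\delta}$, which implies (i).

Now apply Lemma \ref{lem:step} with $R=2$ and $s=\omega^{7/8}$. By (c), $\cE(\tilde{\mf u};D)\le C\omega^{2+2\delta}$. So the total excess of $\tilde{\mf u}$ is at most that of $\mf u$ plus $C\omega^{2+2\delta}$. Also $\tilde{\mf u}=\mf u^\xi$ in $\Cyl(2,1/2)$. Replacing $\tilde{\mf u}$ by $\mf v$ in this cylinder and using the minimality of $\mf u$ gives (ii).
\end{proof}

\subsection{Approximate stationarity of the average-free part}

\begin{proposition}\label{prop:stat}
Assume \eqref{eq:F}. Let $\varphi,X,b_1,b_2$ be Lipschitz and compactly supported in $B_1$, with $X\cdot\nabla h=b_1h+b_2$. Then, with $\|\cdot\|$ the $W^{1,\infty}$ norm,
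\[
|\cO_{\mf f}(\varphi)|+|\cI_{\mf f}(X)|\le C\omega^{2+\delta}\big(\|\varphi\|+\|X\|+\|b_1\|\big)+C\omega^2\|b_2\|.
\]
\end{proposition}

\begin{proof}
Let $\mf v:=\mf g-h\mf 1$, $V:=U-h$ and $\mu:=\Delta U$. The distribution $\mu$ is supported in $\{|h|\le\omega\}$. Since $\mf v=\mf f+V\mf 1$ and $\mf f\perp\mf 1$,
\[
\cO_{\mf f}=\cO_{\mf v}-2m\,\cO_V,\qquad\cI_{\mf f}=\cI_{\mf v}-2m\,\cI_V.
\]

\emph{Step 1) Estimates for $\mf v$.} The two variations vanish for $\mf g$ and for $h$. Expanding the squares as in \eqref{eq:excess} and integrating by parts in the mixed terms, we find, for all $\varphi$ and $X$,
\begin{equation}\label{eq:mu}
\cO_{\mf v}(\varphi)=2m\langle\mu,h\varphi\rangle,\qquad\cI_{\mf v}(X)=-4m\langle\mu,X\cdot\nabla h\rangle.
\end{equation}
Use the second identity with the field $b\nabla h/|\nabla h|^2$. For every Lipschitz $b$ compactly supported in $B_2$, it gives
\begin{equation}\label{eq:mubound}
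|\langle\mu,b\rangle|\le C\int e(\mf u)\,(|b|+|\nabla b|).
\end{equation}
In particular $|\langle\mu,b_2\rangle|\le C\omega^2\|b_2\|$. Next let $\chi=1$ on $[-2,2]$ and $\chi=0$ outside $[-3,3]$. By \eqref{eq:mubound} and Proposition \ref{prop:nonconc}(i),
\[
|\langle\mu,hb\rangle|=|\langle\mu,h\chi(h/\omega)b\rangle|\le C\omega^{2+2\delta}\|b\|.
\]
Taking $b=\varphi$ and $b=b_1$, we see from \eqref{eq:mu} that $\mf v$ satisfies the stated bound.

\emph{Step 2) Estimates for $V$.} Let $V_s$ be a radial mollification of $V$ at scale $s:=\omega^{7/8}/10$. Since $V$ is harmonic in $\{|h|>\omega\}$, we have $V_s=V$ in $B_{3/2}\cap\{|h|>\omega+2s\}$. Proposition \ref{prop:nonconc}(i) then gives $\|V-V_s\|_{H^1(B_{3/2})}\le C\omega^{1+\delta}$.

By \eqref{eq:mubound}, $|\Delta V_s(x)|\le Cs^{-N-1}\int_{B_s(x)}e(\mf u)$. Let $\tilde V$ be the harmonic extension of $V_s$ in $B_{3/2}$. Both $V_s$ and $\tilde V$ are bounded by $\omega$, so
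\[
\int_{B_{3/2}}|\nabla(V_s-\tilde V)|^2\le2\omega\int_{B_{3/2}}|\Delta V_s|\le C\omega^3/s\le C\omega^{17/8}.
\]
Thus $\|V-\tilde V\|_{H^1(B_{3/2})}\le C\omega^{1+\delta}$, while $\|V\|_{H^1(B_{3/2})}\le C\omega$. The variations of $\tilde V$ vanish. Hence $|\cO_V(\varphi)|+|\cI_V(X)|\le C\omega^{2+\delta}(\|\varphi\|+\|X\|)$.
\end{proof}

\section{The linearized problem}\label{sec:linear}

In this section $L:=\{x_N=0\}$. Maps defined for $x_N>0$ are extended evenly.

\begin{lemma}\label{lem:linear}
Let $\xi=(\phi,\psi)$ be an even $(\cC,L)$-minimizer with $\sum_i\phi_i=\sum_j\psi_j=0$, which vanishes identically in no ball. Then $\{x\in L:\gamma(x)>0\}$ has Hausdorff dimension at most $N-2$.
\end{lemma}

\begin{proof}
Otherwise, Lemma \ref{lem:federer} gives a blow-up of positive degree depending only on $|x_N|$. It is harmonic outside $L$, so it equals $|x_N|(a,b)$, with $(a,b)\ne0$ and $\sum a_i=\sum b_j=0$. Its trace is zero. Therefore, for any $i\in I$ and $j\in J$, we may add the same test function to $\phi_i$ and to $\psi_j$. The first variation gives $a_i+b_j=0$. So all the $a_i$ are equal, and $a=b=0$, a contradiction.
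\end{proof}

We deduce that $W$ decays quickly at every scale at which $\mf u$ is flat and $Z$ is large.

\begin{proposition}\label{prop:decay}
Given $\sigma>N-2$ and $c_0,\theta>0$, there is $\eps>0$ with the following property. If $\mf u$ is a minimizer in $B_2$, $|g_l-x_N|\le\eps$ in $B_1$ for all $l$, and $\cH^\sigma_\infty(Z\cap\overline{B_{1/2}})\ge c_0$, then
\[
\sup_{B_{1/2}}W\le\theta\sup_{B_1}W.
\]
\end{proposition}

\begin{proof}
Suppose that the conclusion fails for minimizers $\mf u_n$ with $\eps_n\to0$. Then $0<\omega_n:=\sup_{B_1}W_n\le2\eps_n$. Let $h_n$ be harmonic centers in $B_1$. They converge to $x_N$ locally smoothly.

The functions $(u_{i,n}-h_n)/\omega_n$, $i\in I$, are harmonic and bounded by $1$ in $\{h_n>\omega_n\}$. Along a subsequence they converge to harmonic functions $\phi_i$ in the upper half ball. In the same way, $(-u_{j,n}-h_n)/\omega_n\to\psi_j(x',-x_N)$ in the lower half ball, for $j\in J$. Let $\xi:=(\phi,\psi)$.

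\emph{Step 1) $\xi$ is a $(\cC,L)$-minimizer near each point of $L\cap B_1$.} After rescaling a small ball around the point, we may assume that $\mf u_n$, $h_n$, $\omega_n$ satisfy \eqref{eq:F}, with $h_n\to x_N$ in $C^1$. Let $t_n$ and $\xi_n$ be given by Proposition \ref{prop:nonconc}(ii). The maps $\hat\xi_n:=\xi_n/\omega_n$ are bounded in $L^\infty\cap H^1(B_2'\times(0,1/2))$ and converge weakly to $\xi$. So $\xi\in H^1$, and its trace lies in $\cC$.

Let $\eta$ have trace in $\cC$ and agree with $\xi$ outside a compact subset of $B_2'\times[0,1/2)$. Truncating its entries at $\pm1$, we may assume that $\eta$ is bounded. Let $\zeta=0$ on $[0,1]$ and $\zeta=1$ on $[2,\infty)$, and set
\[
\eta_n:=\pi(\eta)+\zeta(y_N/t_n)\,(\eta-\pi(\eta)).
\]
The map $\eta-\pi(\eta)$ has zero trace on $L$, so $\eta_n\to\eta$ in $H^1$ by Hardy's inequality. Let $\chi$ be a cut-off function with compact support in $B_2'\times[0,1/2)$, and set $\eta_n':=G(\eta_n,\hat\xi_n,\chi)$. These maps are uniformly bounded and lie in $\cC$ for $y_N\le t_n/2$. Since $\omega_n/t_n\to0$, we may take $\mf v=\mf u^{\omega_n\eta_n'}$ in Proposition \ref{prop:nonconc}(ii). This gives
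\[
\int|\nabla\hat\xi_n|^2\le\int|\nabla\eta_n'|^2+o(1).
\]
Choosing $\chi$ as in the proof of Lemma \ref{lem:compact}, we obtain $\int|\nabla\xi|^2\le\int|\nabla\eta|^2$. The even extension of $\xi$ is then a $(\cC,L)$-minimizer.

\emph{Step 2) The average-free part.} Let $\mathring\xi$ be obtained by subtracting from $\phi$ and from $\psi$ the averages of their entries. This operation is an orthogonal projection preserving $\cC$, and $\cC$ is invariant under adding the same number to all entries. Hence $\mathring\xi$ is also a $(\cC,L)$-minimizer near each point of $L\cap B_1$.

By Lemma \ref{lem:center}, the subharmonic functions $w_n:=W_n/\omega_n$ are bounded in $H^1_{\loc}(B_1)$. They converge in $L^2_{\loc}$ to a subharmonic function $w$, and $w(x',x_N)+w(x',-x_N)$ is comparable to $|\mathring\xi(x)|$. Since $\theta\le\sup_{B_{1/2}}w_n\le C\int_{B_{3/4}}w_n$, we have $\mathring\xi\not\equiv0$. Being harmonic in the half ball, $\mathring\xi$ vanishes identically in no ball.

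\emph{Step 3) Persistence of the zeros.} Let $\nu_n$ be Frostman measures of exponent $\sigma$ on $Z_n\cap\overline{B_{1/2}}$. Since $Z_n\cap B_1\subset\{|x_N|\le\eps_n\}$, they subconverge to a nonzero measure $\nu$ on $L$ with $\nu(B_r(x))\le r^\sigma$. Write $w_{n,r}(x):=\fint_{B_r(x)}w_n$ and $a:=(\sigma-N+2)/2>0$. By Poincar\'e's inequality and Fubini's theorem, for $r\le1/4$,
\[
\int|w_{n,r}-w_{n,r/2}|^2d\nu_n\le Cr^{2-N}\int\!\!\int_{B_r(x)}|\nabla w_n|^2\,dy\,d\nu_n(x)\le Cr^{2a}.
\]
The function $w_n$ is continuous and vanishes on $Z_n$. Summing over dyadic radii gives $\|w_{n,r}\|_{L^2(\nu_n)}\le Cr^a$. For fixed $r$, the averages $w_{n,r}$ converge uniformly to the averages $w_r$ of $w$. Hence $\|w_r\|_{L^2(\nu)}\le Cr^a$, and $\sum_j2^{ja}w_{2^{-j}}^2<\infty$ $\nu$-a.e.

By subharmonicity, $\sup_{B_r(x)}|\mathring\xi|\le C_xr^{a/2}$ for $\nu$-a.e.\ $x$ and all small $r$. So $\mathring\xi$ has positive frequency on a set of positive $\cH^\sigma$ measure. This contradicts Lemma \ref{lem:linear}.
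\end{proof}

\section{Unique continuation}\label{sec:ucp}

In this section we prove Theorem \ref{thm:ucp}. After a rotation and a multiplication by a constant, $g_l=x_N+o(|x|)$ and $W=O(|x|^n)$ for all $n$. Fix an integer $q\ge4$ with $(q-1)\delta\ge2$. We shall choose first a small $\kappa>0$ and then a large $\tau_0$, both depending only on $N$ and $d$. The constants $C$ below depend on neither. Replacing $\mf u$ by $\mf u(r\,\cdot)/r$ with $r$ small, we may assume that
\begin{equation}\label{eq:start}
|g_l-x_N|\le\kappa,\qquad W(x)\le\kappa\Big(\frac{|x|}{\tau_0+12}\Big)^q\qquad\text{in }B_{20}.
\end{equation}

\subsection{A smooth center and an adapted distance}
The letters $\lambda,\lambda'$ denote numbers of the form $2^{-j}$, $j\ge0$. Let
\[
\cG_\lambda:=\Big\{x\in B_1:\ \sup_{B_{12\lambda'}(x)}W\le\kappa(\lambda')^q\ \text{ for all }\lambda'\ge\lambda\Big\}.
\]
By \eqref{eq:start}, $\cG_\lambda$ contains every $x\in B_1$ with $|x|\le\tau_0\lambda$. For $x\in\cG_\lambda$, let $h_{x,\lambda}$ be a harmonic center in $B_{12\lambda}(x)$. Let $U_\lambda$ be a radial mollification of $U$ at scale $\lambda$. Such mollifications preserve harmonic functions, so
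\[
|\nabla^a(U_\lambda-h_{x,\lambda})|+|\nabla^a(U_{\lambda/2}-h_{x,\lambda})|\le C\kappa\lambda^{q-a}\quad\text{in }B_{10\lambda}(x),\qquad0\le a\le3.
\]
Let $\chi_\lambda$ be equal to $1$ within distance $8\lambda$ of $\cG_\lambda$ and to $0$ beyond distance $10\lambda$, with $|\nabla^a\chi_\lambda|\le C\lambda^{-a}$. Define
\[
H:=U_1+\sum_\lambda\chi_\lambda\,(U_{\lambda/2}-U_\lambda).
\]
The series converges in $C^3$, and $\|H-x_N\|_{C^3(B_{12})}\le C\kappa$. If $x\in\cG_\lambda$, then $\chi_{\lambda'}=1$ in $B_{8\lambda}(x)$ for all $\lambda'\ge\lambda$. The corresponding terms telescope, and so
\begin{equation}\label{eq:Hh}
|\nabla^a(H-h_{x,\lambda})|\le C\kappa\lambda^{q-a}\quad\text{in }B_{8\lambda}(x),\qquad0\le a\le3.
\end{equation}
In particular $H(0)=0$. In $B_1$ we now set
\[
z:=\frac{x\cdot\nabla H-H}{|\nabla H|^2},\qquad\rho^2:=|x|^2-2Hz,\qquad X:=\frac{\rho\nabla\rho}{|\nabla\rho|^2}.
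\]
For $a\le2$ we have $|\nabla^az|\le C\kappa|x|^{2-a}$, hence $|\nabla^a(\rho^2-|x|^2)|\le C\kappa|x|^{3-a}$. It follows that $|\nabla\rho|^2=1+O(\kappa\rho)$, that $|\nabla\rho|^2$ has gradient $O(\kappa)$, and that
\begin{equation}\label{eq:geom}
\nabla X=\mathrm{Id}+O(\kappa\rho),\qquad\rho\Delta\rho=(N-1+O(\kappa\rho))|\nabla\rho|^2.
\end{equation}
The definition of $z$ gives $\nabla\rho^2\cdot\nabla H=2H(1-\nabla z\cdot\nabla H)$. Therefore
\begin{equation}\label{eq:tangent}
X\cdot\nabla H=bH,\qquad\text{with }|b|+|\nabla b|\le C.
\end{equation}

\subsection{A Carleman estimate}
For $\tau\ge\tau_0$ and $R\in[1/4,1/2]$, consider the property
\begin{equation}\tag{$\mathrm A_{\tau,R}$}
x\in\cG_\lambda\qquad\text{whenever }\rho(x)\le R\text{ and }\lambda\ge|x|/\tau.
\end{equation}
Let $\theta_0(s):=s^{-2\tau}e^{\tau s}$ and $\Psi:=\rho^{2-N}\theta_0(\rho)$. Note that $s^\tau\theta_0(s)$ is decreasing in $(0,1]$.

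\begin{lemma}\label{lem:carleman}
If $\kappa$ is small, $\tau_0$ is large and $(\mathrm A_{\tau,R})$ holds, then
\[
\int_{\{\rho<R-1/\tau\}}|\mf f|^2\,\frac\Psi\rho\le C\tau\,\theta_0(R).
\]
\end{lemma}

\begin{proof}
Let $\zeta=1$ on $[0,R-1/\tau]$ and $\zeta=0$ on $[R,\infty)$, with $0\le\zeta\le1$, $|\zeta'|\le C\tau$ and $|\zeta''|\le C\tau^2$. Define
\[
\theta:=\zeta^2\theta_0,\qquad\Theta(s):=\int_s^1t^{1-N}\theta(t)\,dt,\qquad\varphi:=\rho^{2-N}\theta(\rho)-(N-2)\Theta(\rho),\qquad Y:=\Theta(\rho)X.
\]
Then $\nabla\varphi=\rho^{2-N}\theta'\nabla\rho$, and
\begin{equation}\label{eq:weights}
0\le\Theta\le\frac\Psi\tau,\qquad|\varphi|+\frac\rho\tau|\nabla\varphi|+\frac\tau\rho|Y|+|\nabla Y|\le C\Psi.
\end{equation}
By \eqref{eq:cacc}, both $\mf f$ and $\int_{B_r}|\nabla\mf f|^2$ vanish to infinite order at $0$. So all the integrals and sums below converge absolutely, and the origin contributes no boundary term. Put
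\[
\mathsf A:=\int_{\{\rho<R-1/\tau\}}|\mf f|^2\frac\Psi\rho,\qquad\mathsf B:=\int_{\{R-1/\tau\le\rho\le R+100/\tau\}}|\mf f|^2\frac\Psi\rho\le C\theta_0(R).
\]

\emph{Step 1) Upper bound for the variations.} By Vitali's lemma, there are points $x_j\in\{0<\rho\le R\}$ and dyadic radii $\lambda_j\in[|x_j|/\tau,2|x_j|/\tau)$ such that the balls $B_{\lambda_j/2}(x_j)$ cover this set and the balls $B_j^*:=B_{24\lambda_j}(x_j)$ have bounded overlap. Let $\chi_j$ be a partition of unity on this set, with $\chi_j$ compactly supported in $B_{\lambda_j}(x_j)$ and $|\nabla\chi_j|\le C/\lambda_j$. On $B_j^*$, the function $\Psi$ is comparable to $\Psi(x_j)$.

Fix $j$, and write $\lambda:=\lambda_j$, $h:=h_{x_j,\lambda}$ and $\omega_j:=\sup_{B_{12\lambda}(x_j)}W\le\kappa\lambda^q$. We may assume $\omega_j>0$, since otherwise this ball contributes nothing. By \eqref{eq:Hh}, the rescalings $\mf u(x_j+\lambda\,\cdot)/\lambda$ and $h(x_j+\lambda\,\cdot)/\lambda$ satisfy \eqref{eq:F} with $\omega=\omega_j/\lambda$.

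We apply Proposition \ref{prop:stat} to $\chi_j\varphi$ and $\chi_jY/\lambda$, in the rescaled variables. By \eqref{eq:tangent} we can take
\[
b_1=\chi_j\Theta b,\qquad b_2=\chi_j\lambda^{-1}\big(\Theta b\,(H-h)+Y\cdot\nabla(h-H)\big).
\]
By \eqref{eq:weights} and \eqref{eq:Hh}, the rescaled norms of $\chi_j\varphi$, $\chi_jY/\lambda$ and $b_1$ are at most $C\Psi(x_j)$, and that of $b_2$ is at most $C\kappa\lambda^{q-1}\Psi(x_j)$. Scaling back, and using $(q-1)\delta\ge2$ and \eqref{eq:cacc}, we get
\[
|\cO_{\mf f}(\chi_j\varphi)|+|\cI_{\mf f}(\chi_jY)|\le C\lambda^{N-2}\omega_j^2\,(\kappa\lambda^{q-1})^\delta\,\Psi(x_j)\le C\kappa^\delta\int_{B_j^*}|\mf f|^2\Psi.
\]
Summing over $j$,
\begin{equation}\label{eq:upper}
|\cO_{\mf f}(\varphi)|+|\cI_{\mf f}(Y)|\le C\kappa^\delta(\mathsf A+\mathsf B).
\end{equation}
Applying \eqref{eq:cacc} on the same balls, we also obtain
\begin{equation}\label{eq:grad}
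\int\rho\,\Theta\,|\nabla\mf f|^2\le C\tau(\mathsf A+\mathsf B).
\end{equation}

\emph{Step 2) Lower bound for the variations.} Let $\pa_n$ be the derivative in the direction $\nabla\rho/|\nabla\rho|$. By \eqref{eq:geom},
\begin{align*}
\cI_{\mf f}(Y)&=\int2\rho^{2-N}\theta\,|\pa_n\mf f|^2-\varphi|\nabla\mf f|^2+O\big(\kappa\rho\,\Theta|\nabla\mf f|^2\big),\\
\cO_{\mf f}(\varphi)&=\int\varphi|\nabla\mf f|^2+\rho^{2-N}\theta'|\nabla\rho|\,\mf f\cdot\pa_n\mf f.
\end{align*}
Completing the square where $\theta>0$,
\[
2\theta|\pa_n\mf f|^2+\theta'|\nabla\rho|\,\mf f\cdot\pa_n\mf f\ge-\tfrac12\theta'\,\nabla\rho\cdot\nabla|\mf f|^2-\frac{(\theta')^2}{2\theta}|\nabla\rho|^2|\mf f|^2.
\]
We integrate the first term on the right by parts. Using \eqref{eq:geom} and \eqref{eq:grad},
\[
\cI_{\mf f}(Y)+\cO_{\mf f}(\varphi)\ge\frac12\int|\mf f|^2\rho^{2-N}|\nabla\rho|^2\Big(\theta''-\frac{(\theta')^2}\theta+\frac{\theta'}\rho-C\kappa|\theta'|\Big)-C\kappa\tau(\mathsf A+\mathsf B).
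\]
For $\rho<R-1/\tau$, the first three terms in the bracket add up to $\tau\theta_0/\rho$, and $|\theta'|\le2\tau\theta_0/\rho$. For $R-1/\tau\le\rho<R$, the bracket is at least $-C\tau^2\theta_0$. Together with \eqref{eq:upper}, this gives
\[
c\tau\mathsf A\le C\tau^2\mathsf B+C\kappa^\delta\tau(\mathsf A+\mathsf B).
\]
We now fix $\kappa$ so small that the term containing $\mathsf A$ on the right can be absorbed.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{thm:ucp}]
We claim that, if $\tau_0$ is large, $(\mathrm A_{\tau,R})$ implies $(\mathrm A_{2\tau,R-\tau^{-1/2}})$. Let $0<\rho:=\rho(x)\le R-\tau^{-1/2}$ and $|x|/(2\tau)\le\lambda<|x|/\tau$. On $B_{24\lambda}(x)$ the adapted distance is less than $R-1/\tau$, and $\Psi$ is comparable to $\Psi(x)$. By \eqref{eq:cacc} and Lemma \ref{lem:carleman},
\[
\sup_{B_{12\lambda}(x)}W^2\le C\lambda^{-N}\rho^{N-1}\tau\,\frac{\theta_0(R)}{\theta_0(\rho)}\le C\tau^{N+1}\rho^{-1}\Big(\frac\rho R\Big)^\tau.
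\]
Moreover $(\rho/R)^\tau\le(4\rho)^{2q+1}(1-\tau^{-1/2})^{\tau-2q-1}$ and $\rho\le C\tau\lambda$. Hence
\[
\sup_{B_{12\lambda}(x)}W^2\le C\tau^{N+1+2q}e^{-\sqrt\tau/2}\lambda^{2q}\le\kappa^2\lambda^{2q}
\]
if $\tau_0$ is large. The larger dyadic scales are covered by $(\mathrm A_{\tau,R})$, so $x\in\cG_\lambda$. This proves the claim.

Property $(\mathrm A_{\tau_0,1/2})$ holds by \eqref{eq:start}, and we may assume $\sum_{j\ge0}(2^j\tau_0)^{-1/2}\le1/4$. Therefore $(\mathrm A_{2^j\tau_0,1/4})$ holds for every $j$, and $W=0$ in $\{\rho\le1/4\}$. By Lemma \ref{lem:center}, $h:=P=Q$ is harmonic there, and $\nabla h(0)=e_N$. By \eqref{eq:entries}, $\mf u=h^+\mf 1_I+h^-\mf 1_J$ near $0$.
\end{proof}

\section{Structure of the free boundary}\label{sec:end}

To combine Proposition \ref{prop:decay} with Theorem \ref{thm:ucp}, we need a point around which the singular set is large at a positive proportion of the scales.

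\begin{lemma}\label{lem:scales}
Given $0<\sigma<s$ and $c_0>0$, there is $c_1\in(0,1/2]$ with the following property. For every compact $F\subset\overline{B_1}$ with $\cH^s_\infty(F)\ge c_0$, there are $x^*\in F$ and radii $r_j$, $j\ge0$, such that
\[
c_1^{j+1}\le r_j\le1,\qquad r_{j+1}\le r_j/2,\qquad\cH^\sigma_\infty\big(F\cap\overline{B_{r_j/2}(x^*)}\big)\ge c_1r_j^\sigma.
\]
\end{lemma}

\begin{proof}
Let $\nu$ be a Frostman measure of exponent $s$ on $F$. For a half-open dyadic cube $K$ of side $\ell(K)$, set $D(K):=\nu(K)\ell(K)^{-\sigma}\le C\ell(K)^{s-\sigma}$. If $\nu(K)>0$, then $D$ attains its maximum over the dyadic subcubes of $K$ (including $K$) at some cube $K^*$. All dyadic $K'\subset K^*$ satisfy $\nu(K')\le\nu(K^*)(\ell(K')/\ell(K^*))^\sigma$. Hence $\cH^\sigma_\infty(F\cap K^*)\ge c\,\ell(K^*)^\sigma$.

Start from a cube $K$ of a fixed side, at most $1/(2\sqrt N)$, with $\nu(K)\ge c$, and let $K_0:=K^*$. Given $K_j$, choose a child $K$ of $K_j$ with $\nu(K)\ge2^{-N}\nu(K_j)$, and let $K_{j+1}:=K^*$. Then
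\[
C\ell(K_j)^{s-\sigma}\ge D(K_j)\ge c\,2^{-Nj}.
\]
The closures of the $K_j$ shrink to a point $x^*\in F$, and we take $r_j:=2\sqrt N\,\ell(K_j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1) Reduction to $\cS\cap Z$.} Let $x_0\in\Gamma$ and $A:=\{i:u_i(x_0)>0\}$. Then $|A|<m$, since otherwise the remaining components would vanish near $x_0$. In the open set $\bigcap_{i\in A}\{u_i>0\}$, the map $(u_i)_{i\notin A}$ is a minimizer for the parameters $(d-|A|,k-|A|)$. It vanishes at $x_0$, which belongs to its free boundary. The point $x_0$ is regular for this map if and only if it is regular for $\mf u$. There are finitely many sets $A$, so it suffices to bound the dimension of $\cS\cap Z$ for all $d$ and $k$.

\emph{Step 2) A flat ball with many singular points.} Suppose that $\cH^s(\cS\cap Z)>0$ for some $s>N-2$, and fix $\sigma\in(N-2,s)$. By Lemma \ref{lem:holder}, the frequency is positive on $\cS\cap Z$. Lemmas \ref{lem:federer} and \ref{lem:1d} give rescalings of $\mf u$ which, after a rotation and a multiplication by a constant, converge locally uniformly to $x_N^+\mf 1_I+x_N^-\mf 1_J$. For each of them, the compact set $F:=\cS\cap Z\cap\overline{B_1}$ has content $\cH^s_\infty(F)\ge c_0$, with $c_0>0$ fixed.

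Apply Lemma \ref{lem:scales} to one of these rescalings, still denoted by $\mf u$, and move $x^*$ to the origin. Since all sheets vanish at $x^*$, we may assume that
\[
|g_l-x_N|\le\eps\ \text{ in }B_2,\qquad0\in\cS\cap Z,\qquad\cH^\sigma_\infty\big(Z\cap\overline{B_{r_j/2}}\big)\ge c_1r_j^\sigma\quad\text{for all }j.
\]
Here $\eps$ is as small as we wish, and $c_1$ does not depend on $\eps$. Let $M(r):=\sup_{B_r}W\le2\eps$.

\emph{Step 3) Propagation of flatness.} Let $\bar r\le1$, and suppose that
\begin{equation}\label{eq:cubic}
M(r)\le2\eps c_1^{-6}r^3\qquad\text{for }\bar r\le r\le2.
\end{equation}
Let $h_0:=x_N$, and let $h_i$ be a harmonic center in $B_{2^{1-i}}$ for $i\ge1$. If $2^{-i}\ge\bar r$, then $|h_{i+1}-h_i|\le C\eps8^{-i}$ in $B_{2^{-i}}$. So the first and second derivatives of this difference are bounded by $C\eps2^{-i}$ in $B_{2^{-i-1}}$. Choose $i$ with $2^{-i-1}<\bar r\le2^{-i}$, and let $\mathsf p:=\nabla h_i(0)$. Summing these estimates and using $g_l(0)=0$, we get
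\begin{equation}\label{eq:flat}
|\mathsf p-e_N|\le C\eps,\qquad|g_l-\mathsf p\cdot x|\le C\eps\bar r^2\quad\text{in }B_{\bar r}.
\end{equation}
If \eqref{eq:cubic} holds for all $\bar r$, then \eqref{eq:flat} holds for all $\bar r$ with the single vector $\mathsf p:=\lim_i\nabla h_i(0)$.

\emph{Step 4) Vanishing of infinite order.} We prove by induction that $M(r_j)\le2\eps c_1^{3j}$. This is true for $j=0$. If it is true up to the index $j$, then \eqref{eq:cubic} holds with $\bar r=r_j$, because $r_i\ge c_1^{i+1}$ for all $i$. By \eqref{eq:flat}, the sheets of a rotation of $\mf u(r_j\,\cdot)/(r_j|\mathsf p|)$ are within $C\eps r_j$ of $x_N$ in $B_1$. If $\eps$ is small, Proposition \ref{prop:decay} applies with $\theta=c_1^3$. It gives $M(r_{j+1})\le M(r_j/2)\le c_1^3M(r_j)$, which completes the induction.

The flatness $C\eps r_j$ tends to $0$. So, for any given $n$, Proposition \ref{prop:decay} gives $M(r_{j+1})\le c_1^nM(r_j)$ for all large $j$. Since $r_j\ge c_1^{j+1}$, it follows that $M(r)=O(r^n)$ for every $n$. By \eqref{eq:flat} and \eqref{eq:entries}, the hypotheses of Theorem \ref{thm:ucp} are satisfied. Thus $0$ is regular, a contradiction.
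\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:global}]
By Lemma \ref{lem:holder}, the nonnegative measure $\Delta u_i$ locally gives mass at most $Cr^{N-2+\alpha}$ to balls of radius $r$. So it does not charge $\cS$, and (i) follows.

Suppose that $u_i$ has a zero in a ball, but vanishes on no open subset of that ball. Then its zeros in the ball lie in $\cS$, so $u_i$ is harmonic there. This contradicts the strong maximum principle, and proves (ii).

Since $\Gamma\ne\emptyset$, some component is not harmonic, and $\cR\ne\emptyset$ by (i). Consider the function equal to $k-1$ on $\cR$ and to the number of positive components on $\Omega\setminus\Gamma$. It is locally constant on $\Omega\setminus\cS$, which is connected because $\cH^{N-1}(\cS)=0$. Hence it equals $k-1$. At points of $\Gamma$ fewer than $k-1$ components are positive, by Step 1 above. This proves (iii).
\end{proof}

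\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Choose disjoint sets $A,I,J$ with $|A|=k-1-p$ and $|I|=|J|=p$. Let $h:=x_1x_2$ and $\mf u:=T\mf 1_A+h^+\mf 1_I+h^-\mf 1_J$, with $T>0$. Its free boundary has the stated properties, so we only need to check minimality.

Let $\mf v$ be a competitor in $B_1$, and let $D:=\bigcup_{i\in A}\{v_i=0\}$. Set $z:=\sum_Iv_i-\sum_Jv_j$, so that $z-ph\in H_0^1(B_1)$. Outside $D$, at most $p$ components with index in $I\cup J$ are positive. Completing squares,
\[
\sum_{i\in I\cup J}|\nabla v_i|^2-2\nabla z\cdot\nabla h+p|\nabla h|^2\ge-p|\nabla h|^2\,1_D.
\]
Integrating gives $\sum_{I\cup J}\int|\nabla v_i|^2\ge\int|\nabla\mf u|^2-p|D|$. On the other hand, Poincar\'e's inequality gives $\sum_A\int|\nabla v_i|^2\ge cT^2|D|$. Hence $\mf u$ is a minimizer when $T$ is large.
\end{proof}

\end{document}
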